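\documentclass{article}
\usepackage[totalwidth=420pt,totalheight=625pt]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\sat}{\text{\normalfont sat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\MST}{\textsc{Max-$r$-Sat${}_{\text{tlb}}$}}
\newcommand{\MLT}{\textsc{Max-$r$-Lin2${}_{\text{tlb}}$}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Solving MAX-$r$-SAT above Average by Counting Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of a theorem of Alon, Gutin, Kim,
Szeider and Yeo (Algorithmica, 61, 2011). The theorem says that, for fixed
$r\ge 2$, the question whether $((2^r-1)m+k)/2^r$ out of $m$ clauses of
size~$r$ can be satisfied simultaneously is decidable in time
$O(m)+2^{O(k^2)}$, and has a kernel and a bikernel to \textsc{Max-$r$-Lin2}
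of size $O(k^2)$.

The original proof combines the fourth moment method with the
hypercontractive inequality. We use neither. A \textsc{No}-instance gives a
nonnegative polynomial of mean $k$, and the third moment of this polynomial is
the trace of the cube of a symmetric matrix formed from its coefficients. One
application of the Cauchy--Schwarz inequality then yields the quadratic bound.

We also explain how the same computation finds a good assignment and handles
other Boolean Constraint Satisfaction Problems.
\end{abstract}

\section{Introduction}

In \textsc{Max-$r$-Sat} we are given $m$ clauses of $r$ literals each and wish
to satisfy as many of them as we can. A random assignment satisfies
$(1-2^{-r})m$ clauses on average, and on some instances no assignment does
better. Mahajan, Raman and Sikdar~\cite{MRS} asked whether the problem is
fixed-parameter tractable when the parameter is the gain over this average.
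Alon, Gutin, Kim, Szeider and Yeo~\cite[Theorem~1]{AGKSY} proved that it is,
and that it has a kernel of quadratic size. In this paper we give a simpler
proof of their theorem, with all of its conclusions.

Alon et al.\ express the gain, scaled by $2^r$, as a polynomial $X$ of degree
at most $r$ with integer coefficients and mean zero. The difficulty is to show
that if $X$ never reaches $k$, then its squared coefficients sum to $O(k^2)$.
Their argument, which is also the shortest earlier one known to us, has three
steps. Bonami's hypercontractive inequality~\cite{Bo}, usually proved by
induction on the number of variables, bounds $\Exp(X^4)$. H\"older's
inequality turns this into a lower bound on $\Exp(|X|)$. Finally, splitting
$X$ into its positive and negative parts gives a large positive value of~$X$.

We look at the slack $Y=k-X$ instead. On a \textsc{No}-instance it is
nonnegative, so no absolute values arise and the third moment can take the
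place of the fourth. The third moment needs no induction, because it is
exactly a weighted count of triangles: $\Exp(Y^3)=\tr(M^3)$ for a symmetric
matrix $M$ that lists each coefficient of $Y$ at most $2^r$ times. The three
steps, together with the proof of Bonami's inequality, are replaced by the
line
\[
\Exp(Y^2)^2\le \Exp(Y)\,\Exp(Y^3)=k\tr(M^3)\le k\,(\tr(M^2))^{3/2}
\le k\,(2^r\Exp(Y^2))^{3/2}.
\]

Section~\ref{sec:main} contains the full proof. The polynomial $X$, and its
translations into equations and clauses, are taken from~\cite{AGKSY}; we
verify them so that no earlier result on the problem has to be assumed.
Section~\ref{sec:csp} treats general Boolean constraints, and
Section~\ref{sec:d} comments on the bounds.

\paragraph{Related Work}
The study of parameters above a guarantee goes back to Mahajan and
Raman~\cite{MR}. The fourth moment method is due to Berger~\cite{Be}. It was
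combined with hypercontractivity in~\cite{AGK,GKSY,AGKSY}; see the
survey~\cite{GY}. Later, elementary arguments reduced the number of
\emph{variables} to $O(k\log k)$ (Crowston et al.~\cite{CGJKR}) and then to
$O(k)$ (Kim and Williams~\cite{KW}, Crowston et al.~\cite{CFG}). These
arguments give faster algorithms. However, $O(k)$ variables allow order $k^r$
distinct equations, so for $r\ge3$ they do not give a kernel of quadratic
\emph{size}.

The inequality in our Lemma~\ref{lem:key} is a known consequence of
hypercontractivity~\cite[Theorem~9.22]{OD}; our contribution is its direct
proof. The closest arguments we know are the combinatorial proofs of bounds on
even moments, which also split the index sets of monomials according to their
overlaps. Friedgut and R\"odl~\cite{FR} and Blais and Tan~\cite{BT} estimate
the resulting sums by entropy, and Kirshner and Samorodnitsky~\cite{KS} do so
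for the fourth moment by repeated use of the Cauchy--Schwarz inequality. The
comparison of $\tr(M^3)$ with $\tr(M^2)$ is the standard way to bound the
number of triangles in a graph by its number of edges; see
Rivin~\cite{Ri} and Friedgut~\cite{Fr}.

\section{Preliminaries}

Throughout, $r\ge2$ is a constant. The variables $x_1,\dots,x_n$ take the
values $1$ (true) and $-1$ (false). An \emph{$r$-CNF formula} $F$ is a
multiset of clauses, each consisting of $r$ literals on distinct variables. We
let $\sat(x,F)$ count the clauses of $F$ satisfied by $x\in\{-1,1\}^n$. Every
variable is assumed to occur in $F$, so $n\le rm$ if $F$ has $m$ clauses. We
consider two problems, both parameterized by~$k$.

\begin{center}
\fbox{~\begin{minipage}{11cm}
\MST

\smallskip
\emph{Instance:} An $r$-CNF formula $F$ with $m$ clauses and an integer
$k\ge0$.

\smallskip
\emph{Question:} Does some $x$ achieve $\sat(x,F)\ge((2^r-1)m+k)/2^r$?
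\end{minipage}~}

\medskip
\fbox{~\begin{minipage}{11cm}
\MLT

\smallskip
\emph{Instance:} Linear equations over $\mathbb F_2$, each in at most $r$
variables, with positive integer weights summing to $W$, and an integer
$k\ge0$.

\smallskip
\emph{Question:} Can equations of total weight at least $(W+k)/2$ be satisfied
simultaneously?
\end{minipage}~}
\end{center}

A \emph{bikernel} from one parameterized problem to another is an equivalent
instance of the second problem, computed in polynomial time, whose size and
parameter are bounded in terms of the original parameter. It is a
\emph{kernel} if the two problems coincide. As in~\cite{AGKSY}, an index or a
counter has unit cost in both time and size. Thus the size of an instance is
proportional to its number of clauses or equations.

For $I\subseteq[n]=\{1,\dots,n\}$ put $x_I=\prod_{i\in I}x_i$, with
$x_\emptyset=1$. Expectations refer to a uniformly random $x\in\{-1,1\}^n$. By
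independence, a product of variables has expectation $1$ if each variable
appears in it an even number of times, and $0$ otherwise. In particular,
$Y=\sum_I a_Ix_I$ satisfies $\Exp(Y)=a_\emptyset$ and
$\Exp(Y^2)=\sum_I a_I^2$.

\section{MAX-$r$-SAT}\label{sec:main}

We first encode an instance as a polynomial. We then bound the coefficients of
a nonnegative polynomial in terms of its mean, and deduce the theorem.

\subsection{An Algebraic Representation}

Following~\cite{AGKSY}, associate with an $r$-CNF formula $F$ of $m$ clauses
the polynomial
\[
X_F=\sum_{C\in F}\Big(1-\prod_{x_i\in C}(1-x_i)
\prod_{\overline{x_i}\in C}(1+x_i)\Big).
\]
The summand of $C$ is $1$ when $C$ is satisfied and $1-2^r$ when it is not.
Hence
\begin{equation}\label{eq:X}
X_F(x)=m-2^r\,(m-\sat(x,F)),
\end{equation}
and $(F,k)$ is a \textsc{Yes}-instance exactly when $X_F(x)\ge k$ for
some~$x$. Multiplying out gives $X_F=\sum_I c_Ix_I$, where the $c_I$ are
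integers, and $c_I=0$ unless $I$ indexes a nonempty set of variables of a
single clause.

\subsection{A Property of Nonnegative Polynomials}

\begin{lemma}\label{lem:key}
Let $Y=\sum_{I\subseteq[n]} a_Ix_I$ be a real polynomial of degree at most
$r$. If $Y\ge0$ on $\{-1,1\}^n$, then $\sum_I a_I^2\le 8^ra_\emptyset^2$.
\end{lemma}

\begin{proof}
Put $s=\sum_I a_I^2=\Exp(Y^2)$. Define a real symmetric matrix $M$, indexed by
the subsets of $[n]$, by $M_{P,Q}=a_{P\cup Q}$ if $P\cap Q=\emptyset$ and
$M_{P,Q}=0$ otherwise. A set $I$ splits into an ordered pair of disjoint sets
in $2^{|I|}$ ways, so $\tr(M^2)=\sum_I2^{|I|}a_I^2\le 2^rs$.

We have $\Exp(x_Ix_Jx_K)=1$ if every element of $I\cup J\cup K$ lies in
exactly two of $I,J,K$, and $\Exp(x_Ix_Jx_K)=0$ otherwise. The first case
occurs precisely when $(I,J,K)=(P\cup Q,\,Q\cup R,\,R\cup P)$ for pairwise
disjoint sets $P,Q,R$. These sets are unique, being $K\cap I$, $I\cap J$ and
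$J\cap K$. Thus, if $\lambda_1,\lambda_2,\dots$ are the eigenvalues of $M$,
\begin{equation}\label{eq:third}
\Exp(Y^3)=\sum_{P,Q,R}M_{P,Q}M_{Q,R}M_{R,P}=\tr(M^3)=\sum_j\lambda_j^3
\le\Big(\sum_j\lambda_j^2\Big)^{3/2}\le(2^rs)^{3/2}.
\end{equation}
As $Y\ge0$, we may apply the Cauchy--Schwarz inequality to $Y^{1/2}$ and
$Y^{3/2}$. This gives
$s^2\le\Exp(Y)\,\Exp(Y^3)\le a_\emptyset(2^rs)^{3/2}$, and so
$s\le8^ra_\emptyset^2$.
\end{proof}

\subsection{The Main Result}

\begin{theorem}[Alon et al.~\cite{AGKSY}]\label{thm:main}
For each fixed $r\ge2$, {\MST} is decidable in time $O(m)+2^{O(k^2)}$, and
hence is fixed-parameter tractable. It has (i)~a bikernel to {\MLT} of size
$O(k^2)$, and (ii)~a kernel of size $O(k^2)$.
\end{theorem}

\begin{proof}
Given $(F,k)$, compute $X=X_F=\sum_Ic_Ix_I$ and $W=\sum_I|c_I|$. This takes
time $O(m)$: there are at most $2^rm$ monomials to collect, each an increasing
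list of at most $r$ indices from $[n]$, and radix sort brings equal ones
together.

If $(F,k)$ is a \textsc{No}-instance, then $Y=k-X$ is nonnegative and has
constant term~$k$. Since the $c_I$ are integers, Lemma~\ref{lem:key} gives
\[
W\le\sum_Ic_I^2\le8^rk^2.
\]
So if $W>8^rk^2$ we answer \textsc{Yes}, and any fixed instance with parameter
$0$ serves as the bikernel or kernel. Assume from now on that $W\le8^rk^2$.
Then $X$ has at most $W$ terms and $rW$ variables, and exhaustive search
decides in time $2^{O(k^2)}$ whether $X$ reaches~$k$.

(i) For each $I$ with $c_I\ne0$, take $|c_I|$ copies of the equation
$x_I=\operatorname{sign}(c_I)$, each of weight~$1$. After the substitution
$x_i=(-1)^{z_i}$, these are $W$ linear equations over $\mathbb F_2$ in at most
$r$ variables each. The number of satisfied equations minus the number of
violated ones is $X(x)$, so exactly $(W+X(x))/2$ are satisfied. This system,
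with parameter $k$, is therefore a bikernel with at most $8^rk^2$ equations.

(ii) For each of these $W$ equations, extend its index set $I$ to a set
$J\subseteq[n]$ of size~$r$. As $I\neq\emptyset$, exactly $2^{r-1}$
assignments to the variables indexed by $J$ violate the equation. For each of
them, take the unique clause on these $r$ variables that it falsifies. Let
$F'$ be the multiset of all $2^{r-1}W$ clauses obtained. An assignment $x$
falsifies one clause for every equation it violates and no other clauses,
which makes $(W-X(x))/2$ in total. By~\eqref{eq:X},
\[
X_{F'}=2^{r-1}W-2^r(W-X)/2=2^{r-1}X.
\]
Thus $(F',2^{r-1}k)$ is a kernel with at most $2^{r-1}8^rk^2$ clauses. In both
constructions we finish by discarding unused variables and renumbering the
rest.
\end{proof}

Alon et al.\ remark that an assignment witnessing a \textsc{Yes} answer can be
found efficiently. Our proof gives this as well. If $k=0$, apply the method of
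conditional expectations to $X$. If $k\ge1$ and $W\le8^rk^2$, the exhaustive
search finds the assignment. In the remaining case let $Y=k-X$ and
$s=\Exp(Y^2)>8^rk^2$. The proof of~\eqref{eq:third} did not use the sign of
$Y$, so the polynomial $Z=Y(kY-s)^2$ satisfies
\[
\Exp(Z)=k\big(k\,\Exp(Y^3)-s^2\big)\le k\big(k(2^rs)^{3/2}-s^2\big)<0.
\]
As $Z$ has $O(m^3)$ terms, we can fix the variables one at a time, in
polynomial time, without increasing its conditional expectation. The resulting
point has $Z(x)<0$. Hence $Y(x)<0$, that is, $X(x)>k$.

\section{Extension to Boolean Constraint Satisfaction Problems}\label{sec:csp}

Replace the clauses by arbitrary constraints $f_1,\dots,f_m$ with values in
$\{0,1\}$, each on at most $r$ variables, and ask whether some assignment
satisfies at least $k/2^r$ more constraints than the average. A constraint $f$
on $x_{i_1},\dots,x_{i_t}$ can be written as
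\[
f=2^{-t}\sum_{v\in f^{-1}(1)}\ \prod_{j=1}^t(1+v_jx_{i_j}).
\]
Hence $X=2^r\sum_{\ell=1}^m(f_\ell-\Exp(f_\ell))$ has integer coefficients,
degree at most $r$ and constant term zero, and the question is whether $X$
reaches~$k$. The algorithm and part~(i) of Theorem~\ref{thm:main} apply
without change. They give running time $O(m)+2^{O(k^2)}$ and a bikernel to
{\MLT} of size $O(k^2)$, as in~\cite[Section~6]{AGKSY}.

\section{Discussion}\label{sec:d}

Our threshold $8^rk^2$ is somewhat smaller than the threshold $4\cdot9^rk^2$
of~\cite{AGKSY}. Deeper analytic tools lower the base further: real
hypercontractivity gives $e^2$ in place of $8$ in
Lemma~\ref{lem:key}~\cite[Theorem~9.22]{OD}, and complex hypercontractivity
gives less than~$6$~\cite{EI,IX}.

The exponent of $k$ in the threshold cannot be lowered, even for $r=2$. Let
$F$ consist of the clauses $\{x_i,x_j\}$ and
$\{\overline{x_i},\overline{x_j}\}$ for all $i<j$. Then
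$X_F=n-(x_1+\dots+x_n)^2$, so $(F,n+1)$ is a \textsc{No}-instance with
$W=n(n-1)$.

\end{document}
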